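\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\D{{\mathcal E}}
\def\H{{\mathcal H}}
\def\Y{{\mathcal Y}}
\def\A{{\mathcal A}}
\def\W{{\mathcal W}}
\def\U{{\mathbf U}}
\def\ev{{\mathbf e}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\bf 1}}
\def\Cov{{\rm Cov}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{\Large\bf A short proof of the functional central limit theorem for Brownian particles with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Fan studied independent reflected diffusions in a bounded Lipschitz domain of $\R^d$, killed by a time-dependent potential that concentrates on the boundary. They proved that the density fluctuations converge to a generalized Ornstein--Uhlenbeck process in the distribution space $\H_{-\alpha}$ for $\alpha>d+2$. We give a short proof based on the behavior of a single particle. The classical central limit theorem gives the finite dimensional limits, one oscillation estimate gives tightness, and a product rule identifies the covariance. The proof works for all $\alpha>d/2$, and this range is optimal.
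\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the fluctuation theorem of Chen and Fan \cite{CF15} for reflected diffusions killed near the boundary of a domain. They introduced the model as a first step toward the annihilating system with two species treated in \cite{CF16}, and their proof passes to the limit in a stochastic evolution equation for the whole particle system. We show that the theorem follows from three facts about one particle. The hypotheses are those of \cite{CF15}.

\begin{assumption}\label{A:geom}
The set $D\subset\R^d$ is a bounded Lipschitz domain. The weight $\rho\in W^{1,2}(D)\cap C(\bar D)$ is strictly positive. The matrix field $\mathbf a$ is symmetric, bounded and uniformly elliptic, with entries in $W^{1,2}(D)$.
\end{assumption}

Put $m(dx):=\rho(x)\,dx$ and $\mu(dx):=\rho(x)\,\sigma(dx)$, where $\sigma$ is the surface measure on $\partial D$. Let $X$ be the \textbf{reflected diffusion} on $\bar D$ associated with the Dirichlet form
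\[
\D(f,g):=\frac12\int_D\mathbf a\nabla f\cdot\nabla g\,dm,\qquad f,g\in W^{1,2}(D),
\]
in $L^2(m)$. Let $\A$ be its generator. Its \textbf{boundary local time} $L$ is the positive continuous additive functional with Revuz measure $\mu$.

\begin{assumption}[Killing potential]\label{A:kill}
The function $q\ge0$ is bounded and Borel on $[0,\infty)\times\bar D$, and each $q(t,\cdot)$ is continuous. For a positive sequence $\delta_N\to0$, we set $q_N:=\delta_N^{-1}\1_{D^{\delta_N}}\,q$, where $D^\delta:=\{x\in D:{\rm dist}(x,\partial D)<\delta\}$.
\end{assumption}

Under $\P$, let $X_0$ have law $u_0\,dm$ with $u_0\in C(\bar D)$, and let $R$ be an exponential variable of mean one, independent of $X$. For $N\in\mathbb N\cup\{\infty\}$ define the lifetime $\zeta^N:=\inf\{t:A^N_t\ge R\}$, where
\begin{equation}\label{e:A}
A^N_t:=\int_0^tq_N(s,X_s)\,ds\quad(N<\infty),\qquad A^\infty_t:=\int_0^tq(s,X_s)\,dL_s .
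\end{equation}
The killed particle $Z^N_t$ equals $X_t$ for $t<\zeta^N$. Afterwards it sits at a cemetery point, where all test functions vanish. We write $Z:=Z^\infty$. The \textbf{Robin boundary model} consists of $N$ independent copies $Z^{N,1},\dots,Z^{N,N}$ of $Z^N$.

\subsection{Main result}

The \textbf{fluctuation process} of the model is
\[
\Y^N_t(\phi):=\frac1{\sqrt N}\sum_{i=1}^N\Big(\phi(Z^{N,i}_t)-\E\,\phi(Z^N_t)\Big).
\]
We view it in the spaces $\H_{-\alpha}$ built from the powers of $I-\A$; see Section \ref{S:H}. Its limit is described by the following three objects:
\begin{align}
Q_{s,t}\phi(x)&:=\E_x\Big[\phi(X_{t-s})\exp\Big(-\int_0^{t-s}q(s+r,X_r)\,dL_r\Big)\Big],\qquad s\le t,\label{e:Q}\\
u_t(x)&:=\E_x\Big[u_0(X_t)\exp\Big(-\int_0^tq(t-r,X_r)\,dL_r\Big)\Big],\label{e:u}\\
\D^{(q)}_s(f,g)&:=\int_D(\mathbf a\nabla f\cdot\nabla g)\,u_s\,dm+\int_{\partial D}fg\,q(s,\cdot)\,u_s\,d\mu .\label{e:form}
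\end{align}
Here $u$ is the probabilistic solution of the heat equation with Robin boundary condition. Let $\U_{(t,s)}$ be the transpose of $Q_{s,t}$, so that $(\U_{(t,s)}\nu)(\phi)=\nu(Q_{s,t}\phi)$.

\begin{thm}[Functional Central Limit Theorem]\label{T:main}
Let Assumptions \ref{A:geom} and \ref{A:kill} hold.
\begin{enumerate}
\item[(a)] For $\alpha>d/2+1$ there is a continuous, square integrable, centered Gaussian martingale $M$ in $\H_{-\alpha}$ with independent increments such that
\begin{equation}\label{e:M}
\E\big[M_t(\phi)^2\big]=\int_0^t\D^{(q)}_s(\phi,\phi)\,ds,\qquad\phi\in\H_\alpha .
\end{equation}
It is unique in distribution.
\item[(b)] Let $\Y_0$ be a centered Gaussian field, independent of $M$, with covariance $\E[\Y_0(\phi)\Y_0(\psi)]=\Cov(\phi(X_0),\psi(X_0))$. For $\alpha>d/2$, the formula
\begin{equation}\label{e:OU}
\Y_t=\U_{(t,0)}\Y_0+\int_0^t\U_{(t,s)}\,dM_s
\end{equation}
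defines a Gaussian Markov process in $\H_{-\alpha}$, unique in distribution. It has a version that is H\"older continuous on bounded intervals with every exponent $\gamma<\frac12\min\{1,\alpha-d/2\}$.
\item[(c)] For $\alpha>d/2$ and $T>0$, the processes $\Y^N$ converge in distribution to $\Y$ in $D([0,T],\H_{-\alpha})$.
\end{enumerate}
\end{thm}

For $\alpha>d+2$ this is the main result of Chen and Fan \cite[Theorem 1.5]{CF15}. We cite that paper by the numbering of its arXiv version.

\begin{remark}\label{R:main}
(i) The function $Q_{s,t}\phi$ need not lie in $\H_\alpha$. As in \cite{CF15}, both terms of \eqref{e:OU} are therefore defined by continuity in mean square. We do this in Section \ref{S:limit}, and the Appendix checks that the resulting integral is the one used in \cite{CF15}.

(ii) We kill at rate $q_N$. This is the normalization of the covariance formula (1.8) of \cite{CF15} and of the martingale computations in that paper. The lifetime in its equation (1.3) carries an extra factor $1/2$. For that lifetime, replace $q$ by $q/2$ throughout, including the boundary term of \eqref{e:form}. Since $q$ is arbitrary, Theorem \ref{T:main} covers both conventions.

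(iii) Part (c) fails for $\alpha\le d/2$; see Remark \ref{R:sharp}.

(iv) The proof also applies when all particles are killed by local time, that is, when $Z^N$ is replaced by $Z$ for every $N$. This is the variant in \cite[Remark 1.7]{CF15}.
\end{remark}

Gaussian fluctuations of independent Markov particles go back to Martin-L\"of \cite{ML76} and It\^o \cite{Ito83}, and central limit theorems for independent processes with jumps to Hahn \cite{Hahn78}. Our tightness argument adapts the grid method for empirical distribution functions \cite{Bil68} and the bracketing idea of \cite{Oss87} to Hilbert spaces. Its input comes from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}. Decomposing a variance along the backward equation is also a familiar device; see for example \cite{CDGR}. From \cite{CF15} we borrow the spaces $\H_\alpha$, the second moment computation in Lemma \ref{L:coupling} and the use of Duhamel's formula. No result of \cite{CF15} is assumed. Our argument relies on the independence of the particles, and so it does not replace the methods needed in \cite{CF16}.

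\subsection{Outline of proof}

The proof has five steps, of which the first three concern one particle.
\begin{enumerate}
\item[] Step 1: $\P(Z^N_t\ne Z_t)\to0$; see Lemma \ref{L:coupling}.
\item[] Step 2: The point mass at $Z^N$ oscillates little on short intervals; see Lemma \ref{L:osc}.
\item[] Step 3: The covariance of $Z$ has the form required by \eqref{e:OU}; see Theorem \ref{T:cov}.
\item[] Step 4: Step 2 implies the tightness of $\Y^N$; see Theorem \ref{T:tight}.
\item[] Step 5: Steps 2 and 3 give the properties of $\Y$, and Step 1 with the classical central limit theorem identifies $\Y$ as the limit; see Sections \ref{S:limit} and \ref{S:conv}.
\end{enumerate}

The hardest part of \cite{CF15} is the convergence of the stochastic convolutions associated with the $N$-particle systems. It does not arise here, because we verify \eqref{e:OU} only for the Gaussian limit, where it is an equality of covariances. As a result we need no approximating evolution operators, no convergence of their gradients, and no martingale central limit theorem. Weyl's law and uniform bounds on eigenfunctions are not needed either.

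\section{Functional analytic framework}

\textbf{Conventions and notations.} We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_p$ for the $L^p(\P)$ norm of a scalar or vector valued random variable. Unless stated otherwise, times lie in $[0,T]$ for an arbitrary fixed $T$. Constants $C$ may depend on the data, on $T$ and on fixed exponents. They never depend on $N$, on the eigenvalue index $k$, or on the space and time variables.

\subsection{Neumann heat kernel and local time}

We use the following standard facts \cite{BH91,GSC11}. The process $X$ is a continuous, conservative, $m$-symmetric strong Markov process, defined for every starting point in $\bar D$. Its semigroup $P_t$ has a symmetric density $p$ with respect to $m$, which is continuous on $(0,\infty)\times\bar D\times\bar D$ and satisfies
\begin{equation}\label{e:hk}
p(t,x,y)\le Ct^{-d/2}\exp\big(-|x-y|^2/(Ct)\big),\qquad0<t\le T.
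\end{equation}
In particular $X$ is stationary and reversible under the finite measure $\P_m:=\int\P_x\,m(dx)$. The law of $X$ under $\P$ is at most $\|u_0\|\,\P_m$.

Put $\mu_N:=\delta_N^{-1}\1_{D^{\delta_N}}m$ and $\mu_\infty:=\mu$. For $N\le\infty$, $x\in\bar D$ and Borel $f\ge0$,
\begin{equation}\label{e:revuz}
\E_x\int_0^tf(s,X_s)\,dA^N_s=\int_0^t\!\!\int p(s,x,y)f(s,y)q(s,y)\,\mu_N(dy)\,ds .
\end{equation}
For $N<\infty$ this is Fubini's theorem. For $N=\infty$ it is the Revuz formula for $L$. It holds at every $x$ because $\mu$ is finite and has bounded $1$-potential, by Lemma \ref{L:strip} below; see \cite[Theorem 5.1.6]{FOT}. We also apply the Markov property at time $s$ inside integrals against $dA^N_s$. As usual, this is the strong Markov property after a time change by the inverse of $A^N$.

\subsection{The Hilbert spaces $\H_\alpha$}\label{S:H}

The embedding $W^{1,2}(D)\subset L^2(m)$ is compact. Hence $L^2(m)$ has an orthonormal basis $\{\phi_k\}$ with $\A\phi_k=-\lambda_k\phi_k$ and $0\le\lambda_k\uparrow\infty$. Each $\phi_k=e^{\lambda_k}P_1\phi_k$ is continuous on $\bar D$. For $\alpha\in\R$, let $\H_\alpha$ be the completion of the span of $\{\phi_k\}$ under the norm
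\[
|f|_\alpha^2:=\sum_k(1+\lambda_k)^\alpha\<f,\phi_k\>^2 .
\]
Here $\<\cdot,\cdot\>$ is the inner product of $\H_0=L^2(m)$, and also the duality between $\H_{-\alpha}$ and $\H_\alpha$ that extends it. The embedding $\H_\alpha\subset\H_\beta$ is compact when $\alpha>\beta$.

We have $\H_1=W^{1,2}(D)$, with $|f|_1^2=|f|_0^2+\D(f,f)$. Boundary values of functions in $\H_1$ are Sobolev traces, which are ordinary restrictions for functions in $\H_1\cap C(\bar D)$. The trace theorem on Lipschitz domains gives
\begin{equation}\label{e:trace}
\int f^2\,d\mu\le C|f|_1^2,\qquad\text{and hence}\qquad0\le\D^{(q)}_s(f,f)\le C|f|_1^2\quad\text{for all }s\ge0 .
\end{equation}

\begin{lem}\label{L:point}
Let $\alpha>d/2$. The point mass $\ev_x:=\sum_k\phi_k(x)\phi_k$ defines a bounded continuous map from $\bar D$ to $\H_{-\alpha}$. Moreover $\H_\alpha$ embeds continuously in $C(\bar D)$, and $\sum_k(1+\lambda_k)^{-\alpha}<\infty$.
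\end{lem}

\begin{proof}
Parseval's identity for $p(t/2,x,\cdot)$ gives $p(t,x,x)=\sum_ke^{-\lambda_kt}\phi_k(x)^2$. Therefore
\begin{equation}\label{e:point}
|\ev_x|^2_{-\alpha}=\sum_k(1+\lambda_k)^{-\alpha}\phi_k(x)^2=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}p(t,x,x)\,dt .
\end{equation}
This is bounded in $x$, by \eqref{e:hk} and because $p(t,x,x)$ is nonincreasing in $t$. Integrating against $m$ gives the summability. On the span of $\{\phi_k\}$ we have $|f(x)|=|\<\ev_x,f\>|\le C|f|_\alpha$, which gives the embedding. Finally, $x\mapsto\ev_x$ has continuous coordinates and is bounded in $\H_{-\beta}$ for $d/2<\beta<\alpha$. By compactness of the embedding, it is continuous in $\H_{-\alpha}$.
\end{proof}

\section{Preliminaries}

\subsection{The boundary strip}

\begin{lem}\label{L:strip}
The measures $\mu_N$ converge weakly to $\mu$ on $\bar D$. For all $N\le\infty$, $x\in\bar D$ and $0<t\le T$,
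\begin{equation}\label{e:kato}
\mu_N(\bar D)\le C\qquad\text{and}\qquad\int p(t,x,y)\,\mu_N(dy)\le Ct^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
By a partition of unity, we may work in a compact part of a coordinate patch in which $D=\{y_d>g(y')\}$, where $g$ has Lipschitz constant $\ell$. For small $\delta$, the points of $D^\delta$ in this part have the form $(y',g(y')+\delta\tau)$ with $0<\tau<1+\ell$. In the coordinates $(y',\tau)$, the measure $\delta^{-1}dy$ becomes $dy'\,d\tau$.

For almost every $y'$, the function $g$ is differentiable at $y'$. At such a point,
\[
\delta^{-1}{\rm dist}\big((y',g(y')+\delta\tau),\,\partial D\big)\longrightarrow\tau\,(1+|\nabla g(y')|^2)^{-1/2}\qquad\text{as }\delta\to0 .
\]
Since $d\sigma=(1+|\nabla g|^2)^{1/2}dy'$, dominated convergence gives $\int f\,d\mu_N\to\int f\,d\mu$ for continuous $f$.

The same coordinates show that $\mu_N(B(x,r))\le Cr^{d-1}$ for all $r>0$, when $N$ is large or infinite. The finitely many remaining $\mu_N$ have bounded densities, so they satisfy this bound too. In particular $\mu_N(\bar D)\le C$. Splitting $\bar D$ into the shells $j\le|x-y|/\sqrt t<j+1$ and using \eqref{e:hk}, we bound the integral in \eqref{e:kato} by
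\[
Ct^{-d/2}\sum_{j\ge0}e^{-j^2/C}\big((j+1)\sqrt t\,\big)^{d-1}\le Ct^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Estimates for one particle}

The next lemma is Step 1. General convergence results for additive functionals can be found in \cite{NTTU}.

\begin{lem}\label{L:coupling}
For every $t$, we have $\P(Z^N_t\ne Z_t)\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
For $N,N'\le\infty$, write
\[
A^N_tA^{N'}_t=\int_0^t(A^{N'}_t-A^{N'}_s)\,dA^N_s+\int_0^t(A^N_t-A^N_s)\,dA^{N'}_s .
\]
The Markov property and two applications of \eqref{e:revuz} give
\[
\E_m\big[A^N_tA^{N'}_t\big]=\int_0^t\!\!\int_0^t\Big(\iint p(|r-s|,x,y)\,q(s,x)\,q(r,y)\,\mu_N(dx)\,\mu_{N'}(dy)\Big)\,dr\,ds .
\]
By Lemma \ref{L:strip}, the inner double integral is at most $C|r-s|^{-1/2}$. For $r\ne s$ its integrand is continuous, so it converges to its value at $N=N'=\infty$ when $N,N'\to\infty$. Expanding the square and using dominated convergence, we get $\E_m[(A^N_t-A^\infty_t)^2]\to0$. Since both particles use the same $X$ and $R$,
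\[
\P(Z^N_t\ne Z_t)=\E\big|e^{-A^N_t}-e^{-A^\infty_t}\big|\le\|u_0\|\,\E_m\big|A^N_t-A^\infty_t\big|\longrightarrow0 .\qedhere
\]
\end{proof}

Let $\xi^N_t:=\1_{\{t<\zeta^N\}}\ev_{X_t}$ be the point mass at $Z^N_t$. By Lemma \ref{L:point}, for $\alpha>d/2$ it is a right continuous process with left limits in $\H_{-\alpha}$, and $|\xi^N_t|_{-\alpha}\le C$. The following estimate is Step 2.

\begin{lem}\label{L:osc}
Let $0<\theta\le1$ and $\alpha>d/2+\theta$. For all $N\le\infty$ and $s\le t$,
\[
\E\Big[\sup_{s\le r\le t}|\xi^N_r-\xi^N_s|^2_{-\alpha}\Big]\le C(t-s)^\theta .
\]
\end{lem}

\begin{proof}
Put $h:=t-s$ and $f_r:=\phi_k(X_r)$. Since $P_r\phi_k=e^{-\lambda_kr}\phi_k$, the process
\[
K_r:=f_r-f_0+\lambda_k\int_0^rf_\tau\,d\tau
\]
is a $\P_m$-martingale. Expanding the square and using $\E_m[f_rf_{r'}]=e^{-\lambda_k|r-r'|}$ gives $\E_m[K_h^2]=2\lambda_kh$. Let $\widehat K$ be the same functional of the reversed path $(X_{h-r})_{0\le r\le h}$. It has the same law as $K$ on $[0,h]$, and direct substitution gives the Lyons--Zheng identity
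\[
2(f_r-f_0)=K_r+\widehat K_{h-r}-\widehat K_h .
\]
Doob's inequality and stationarity now yield
\begin{equation}\label{e:LZ}
\E_m\Big[\sup_{s\le r\le t}|\phi_k(X_r)-\phi_k(X_s)|^2\Big]\le18\,\lambda_kh .
\end{equation}
For the killing, \eqref{e:revuz} and \eqref{e:kato} give
\begin{equation}\label{e:death}
\P(s<\zeta^N\le t)\le\E[A^N_t-A^N_s]\le\|u_0\|\,\|q\|\,\mu_N(\bar D)\,h\le Ch .
\end{equation}
Put $\beta:=\alpha-\theta>d/2$. For $s\le r\le t$ we have
\[
|\xi^N_r-\xi^N_s|_{-\beta-1}\le|\ev_{X_r}-\ev_{X_s}|_{-\beta-1}+C\1_{\{s<\zeta^N\le t\}} .
\]
By \eqref{e:LZ}, \eqref{e:death} and Lemma \ref{L:point}, it follows that
\[
\E\Big[\sup_{s\le r\le t}|\xi^N_r-\xi^N_s|^2_{-\beta-1}\Big]\le Ch\sum_k\frac{\lambda_k}{(1+\lambda_k)^{\beta+1}}+Ch\le Ch .
\]
H\"older's inequality gives $|\nu|_{-\alpha}\le|\nu|_{-\beta}^{1-\theta}\,|\nu|_{-\beta-1}^\theta$ for $\nu\in\H_{-\beta}$. Since $|\xi^N_r-\xi^N_s|_{-\beta}\le C$, Jensen's inequality completes the proof.
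\end{proof}

\subsection{The evolution operators $Q_{s,t}$ and the covariance of $Z$}

The Markov property gives $Q_{r,s}Q_{s,t}=Q_{r,t}$ for $r\le s\le t$. Let $\W_t$ be the class of bounded Borel functions $f$ on $[0,t]\times\bar D$ that lie in $L^2([0,t],\H_1)$ and satisfy
\[
f_s=f_0+\int_0^sf'_r\,dr\quad\text{in }\H_{-1}\text{ for all }s\le t,\qquad\text{with }f'\in L^2([0,t],\H_{-1}).
\]
Define the Robin form $B_s(f,g):=\D(f,g)+\int fg\,q(s,\cdot)\,d\mu$ on $\H_1$.

\begin{lem}\label{L:pde}
Let $\phi\in C(\bar D)$ and $v_s:=Q_{s,t}\phi$. Then $v_s,u_s\in C(\bar D)$ for every $s\le t$, and $v,u\in\W_t$. For almost every $s$,
\[
\<v'_s,f\>=B_s(v_s,f)\qquad\text{and}\qquad\<u'_s,f\>=-B_s(u_s,f)\qquad\text{for all }f\in\H_1 .
\]
\end{lem}

\begin{proof}
The function $v$ is Borel and bounded by $\|\phi\|$. For a continuous increasing function $a$ with $a_0=0$, we have $1-e^{-a_h}=\int_0^he^{-(a_h-a_r)}\,da_r$. Apply this to the exponent in \eqref{e:Q}. The Markov property and \eqref{e:revuz}, for the potential $q(s+\cdot,\cdot)$, then give Duhamel's formula
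\begin{equation}\label{e:duh}
v_s(x)=P_{t-s}\phi(x)-\int_s^t\!\!\int p(r-s,x,y)\,q(r,y)\,v_r(y)\,\mu(dy)\,dr .
\end{equation}
By \eqref{e:kato} and dominated convergence, $v_s$ is continuous on $\bar D$.

Define $g_r\in\H_{-1}$ by $\<g_r,f\>:=\int f\,q(r,\cdot)\,v_r\,d\mu$. Then $|g_r|_{-1}\le C\|\phi\|$ by \eqref{e:trace}. Testing \eqref{e:duh} against $\phi_k$ shows that $c_k(s):=\<v_s,\phi_k\>$ is absolutely continuous, with
\begin{equation}\label{e:ode}
c_k'(s)=\lambda_kc_k(s)+\<g_s,\phi_k\>\qquad\text{for almost every }s .
\end{equation}
Multiply by $2c_k$, integrate over $[0,t]$, and use
\[
2|c_k\<g_s,\phi_k\>|\le(1+\lambda_k)c_k^2+(1+\lambda_k)^{-1}\<g_s,\phi_k\>^2 .
\]
After rearranging for each $k$ and then summing, we obtain
\[
\int_0^t|v_s|_1^2\,ds\le|\phi|_0^2+\int_0^t\big(2|v_s|_0^2+|g_s|_{-1}^2\big)\,ds<\infty .
\]
Equation \eqref{e:ode} now says that $v'=-\A v+g$ in $L^2([0,t],\H_{-1})$, which is the claim for $v$. Comparing \eqref{e:u} with \eqref{e:Q}, we see that $u_{t-s}$ is the function $v_s$ associated with $\phi=u_0$ and the reversed potential $q(t-\cdot,\cdot)$. The claim for $u$ follows.
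\end{proof}

We need a version for three factors of the classical product rule for weak solutions \cite{LM72}.

\begin{lem}\label{L:product}
If $f,g,h\in\W_t$, then
\[
\int f_tg_th_t\,dm-\int f_0g_0h_0\,dm=\int_0^t\big(\<f'_s,g_sh_s\>+\<g'_s,f_sh_s\>+\<h'_s,f_sg_s\>\big)\,ds .
\]
\end{lem}

\begin{proof}
For $\eps>0$, the operator $P_\eps$ maps $\H_{-1}$ boundedly into $\H_d\subset C(\bar D)$. Thus $s\mapsto P_\eps f_s$ is the indefinite integral in $C(\bar D)$ of $P_\eps f'_s$. By the ordinary product rule, the formula holds for $P_\eps f$, $P_\eps g$ and $P_\eps h$.

Let $\eps\to0$. The operators $P_\eps$ contract the supremum norm, and on each $\H_\alpha$ they are contractions converging strongly to the identity. Hence the left side converges, and $P_\eps f'\to f'$ strongly in $L^2([0,t],\H_{-1})$. The products $(P_\eps g)(P_\eps h)$ are bounded in $L^2([0,t],\H_1)$ and converge to $gh$ in $L^2([0,t],\H_0)$. They therefore converge weakly in $L^2([0,t],\H_1)$. So the first term on the right converges, and the other two converge by symmetry.
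\end{proof}

We can now carry out Step 3.

\begin{thm}\label{T:cov}
For $\phi,\psi\in C(\bar D)$ and $s\le t$, we have $\E\,\phi(Z_s)=\int\phi\,u_s\,dm$ and
\[
\Cov\big(\phi(Z_s),\psi(Z_t)\big)=\Cov\big(Q_{0,s}\phi(X_0),\,Q_{0,t}\psi(X_0)\big)+\int_0^s\D^{(q)}_r(Q_{r,s}\phi,\,Q_{r,t}\psi)\,dr .
\]
\end{thm}

\begin{proof}
For $r\le s$ put $v_r:=Q_{r,s}\phi$ and $w_r:=Q_{r,t}\psi$. Since $\P(t<\zeta^\infty\mid X)=e^{-A^\infty_t}$, we have $\E\,\phi(Z_s)=\E\,v_0(X_0)$ and $\E\,\psi(Z_t)=\E\,w_0(X_0)$.

Apply Lemma \ref{L:product} on $[0,s]$ to $u$, $v$ and the constant $1$. By Lemma \ref{L:pde}, the integrand is $B_r(v_r,u_r)-B_r(u_r,v_r)=0$. Thus $\int\phi\,u_s\,dm=\int v_0u_0\,dm$, which is the first claim. Applying this claim to $\phi w_s$ and using the Markov property at time $s$, we get
\[
\E[\phi(Z_s)\psi(Z_t)]=\E[(\phi w_s)(Z_s)]=\int u_sv_sw_s\,dm .
\]
Now apply Lemma \ref{L:product} to $u$, $v$ and $w$. This time the integrand is
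\[
B_r(v_r,u_rw_r)+B_r(w_r,u_rv_r)-B_r(u_r,v_rw_r)=\D^{(q)}_r(v_r,w_r).
\]
Indeed, the terms containing $\nabla u_r$ cancel, and the three boundary terms are equal and have signs $+,+,-$. Therefore
\[
\E[\phi(Z_s)\psi(Z_t)]=\E[v_0(X_0)w_0(X_0)]+\int_0^s\D^{(q)}_r(v_r,w_r)\,dr .
\]
Subtracting the product of the means gives the second claim.
\end{proof}

\section{Non-equilibrium fluctuations}

For a random vector $\eta=\eta(X,R)$ in a separable Hilbert space, put
\[
S_N(\eta):=N^{-1/2}\sum_{i=1}^N(\eta_i-\E\eta),
\]
where $\eta_i$ is the value of $\eta$ for the $i$-th particle. Then $\Y^N_t=S_N(\xi^N_t)$. By Lemmas \ref{L:point} and \ref{L:osc}, the paths of $\Y^N$ lie in $D([0,T],\H_{-\alpha})$ for every $\alpha>d/2$.

We use Kolmogorov's criterion in the following form \cite[Theorem I.2.1]{RY99}. Suppose a Banach space valued process satisfies $\|G_t-G_s\|_p\le K|t-s|^\kappa$ on $[0,T]$, and let $0<\gamma<\kappa-1/p$. Then $G$ has a version whose $\gamma$-H\"older seminorm has $L^p$ norm at most $C(p,\kappa,\gamma,T)\,K$.

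\subsection{Tightness of $\Y^N$}

The following lemma is an elementary case of Rosenthal's inequality \cite{Ros70}.

\begin{lem}\label{L:moment}
If $|\eta|\le b$ and $p$ is a positive even integer, then $\|S_N(\eta)\|_p\le C_p\big(\|\eta\|_2+b/\sqrt N\big)$.
\end{lem}

\begin{proof}
After replacing $b$ by $2b$, we may assume $\E\eta=0$. Expand $|\sum_i\eta_i|^p$ as the sum of the products $(\eta_{i_1},\eta_{i_2})\cdots(\eta_{i_{p-1}},\eta_{i_p})$ of inner products. A term in which some index occurs exactly once has mean zero. Every other term has $j\le p/2$ distinct indices, and its mean is at most $\|\eta\|_2^{2j}\,b^{p-2j}$. There are at most $C_pN^j$ such terms for each $j$. Hence
\[
\E|S_N(\eta)|^p\le C_p\sum_{j=1}^{p/2}\|\eta\|_2^{2j}\,(b/\sqrt N)^{p-2j}.\qedhere
\]
\end{proof}

The next result is Step 4.

\begin{thm}\label{T:tight}
Let $\alpha>d/2$. There are processes $\widetilde\Y^N$, tight in $C([0,T],\H_{-\alpha})$, such that
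\[
\E\Big[\sup_{t\le T}|\Y^N_t-\widetilde\Y^N_t|_{-\alpha}\Big]\longrightarrow0 .
\]
\end{thm}

\begin{proof}
Choose $\beta\in(d/2,\alpha)$, then $\theta\in(0,1]$ with $\theta<\beta-d/2$, and then an even integer $p>4/\theta$. Throughout the proof, norms are taken in $\H_{-\beta}$. Divide $[0,T]$ into $n:=\lceil N^{2/\theta}\rceil$ intervals of length $h:=T/n$, with endpoints $t_j:=jh$. This choice ensures that
\begin{equation}\label{e:mesh}
N^{-1/2}\le Ch^{\theta/4}\qquad\text{and}\qquad h^{\theta/2}\le C/N .
\end{equation}
Let $\widetilde\Y^N$ be the piecewise linear process that agrees with $\Y^N$ at the points $t_j$.

\textbf{(i) Tightness.} For grid points $s<t$, Lemmas \ref{L:osc} and \ref{L:moment} and \eqref{e:mesh} give
\[
\|\widetilde\Y^N_t-\widetilde\Y^N_s\|_p\le C\big((t-s)^{\theta/2}+N^{-1/2}\big)\le C(t-s)^{\theta/4}.
\]
The last bound also holds when $s$ and $t$ lie in one grid interval, by linearity. It then holds for all $s<t$ by the triangle inequality. Moreover $\|\widetilde\Y^N_0\|_p\le C$ by Lemma \ref{L:moment}. Since $\theta/4>1/p$, Kolmogorov's criterion bounds the norm of $\widetilde\Y^N$ in $C^\gamma([0,T],\H_{-\beta})$ in $L^p$, uniformly in $N$, for some $\gamma>0$. Bounded subsets of this space are relatively compact in $C([0,T],\H_{-\alpha})$, by the Arzel\`a--Ascoli theorem. This proves tightness.

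\textbf{(ii) The interpolation error.} For $0\le j<n$, let $\omega_j:=\sup_{t_j\le t\le t_{j+1}}|\xi^N_t-\xi^N_{t_j}|_{-\beta}$. Then $\omega_j\le C$, and $\|\omega_j\|_2\le Ch^{\theta/2}$ by Lemma \ref{L:osc}. For $t\in[t_j,t_{j+1}]$, the triangle inequality gives
\[
|\Y^N_t-\Y^N_{t_j}|_{-\beta}\le N^{-1/2}\sum_{i=1}^N\big((\omega_j)_i+\E\omega_j\big)=S_N(\omega_j)+2\sqrt N\,\E\omega_j .
\]
On the same interval, $|\Y^N_t-\widetilde\Y^N_t|_{-\beta}$ is at most twice the right side. By Lemma \ref{L:moment} and \eqref{e:mesh}, we have $\|S_N(\omega_j)\|_p\le Ch^{\theta/4}$ and $\sqrt N\,\E\omega_j\le CN^{-1/2}$. Bounding the maximum of $n$ terms by their $\ell^p$ norm, we obtain
\[
\E\Big[\sup_{t\le T}|\Y^N_t-\widetilde\Y^N_t|_{-\beta}\Big]\le Cn^{1/p}h^{\theta/4}+CN^{-1/2}.
\]
This tends to zero because $h=T/n$ and $\theta/4>1/p$.
\end{proof}

\subsection{Construction and properties of $\Y$}\label{S:limit}

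A centered Gaussian vector $G$ in a Hilbert space satisfies $\|G\|_p\le C_p\|G\|_2$ for $p\ge2$, by Minkowski's inequality applied to the sum of its squared coordinates. By Kolmogorov's criterion, a centered Gaussian process with $\E|G_t-G_s|^2\le C|t-s|^\theta$ therefore has a version that is $\gamma$-H\"older continuous for every $\gamma<\theta/2$.

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Let $W(F)$, for $F\in L^2([0,\infty),\H_1)$, be a centered Gaussian family with covariance
\[
\E[W(F)W(G)]=\int_0^\infty\D^{(q)}_s(F_s,G_s)\,ds .
\]
By \eqref{e:trace}, this form is nonnegative and bounded. So $W$ exists, and it is linear and continuous in mean square. Put $M_t:=\sum_kW(\1_{[0,t]}\phi_k)\,\phi_k$. For $\alpha>d/2+1$, \eqref{e:trace} and Lemma \ref{L:point} give
\[
\E|M_t-M_s|^2_{-\alpha}\le C(t-s)\sum_k(1+\lambda_k)^{1-\alpha}\le C(t-s).
\]
Thus $M$ has a continuous, square integrable version in $\H_{-\alpha}$, and it satisfies \eqref{e:M}. Its increments over disjoint intervals are jointly Gaussian and uncorrelated, hence independent. In particular $M$ is a martingale. Polarization and the independence of increments determine the covariance of $M$ from \eqref{e:M}, which proves uniqueness.
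\end{proof}

Step functions with values in the span of $\{\phi_k\}$ are dense in $L^2([0,\infty),\H_1)$. Hence $W$ can be recovered from $M$: the variable $W(F)$ is the Wiener integral $\int\<F_s,dM_s\>$. Similarly, the independent field $\Y_0$ is linear and continuous in mean square on $L^2(m)$. By Lemma \ref{L:pde}, we may therefore define, for $\phi\in C(\bar D)$,
\begin{equation}\label{e:OUweak}
\Y_t(\phi):=\Y_0(Q_{0,t}\phi)+W\big(\1_{[0,t]}\,Q_{\cdot,t}\phi\big).
\end{equation}
This is \eqref{e:OU} tested against $\phi$. We take as filtration the usual augmentation of $\mathcal G_t:=\sigma(\Y_0,\,M_r:r\le t)$. Since $M$ is continuous and independent of $\Y_0$, it remains a martingale with independent increments in this filtration.

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
The family \eqref{e:OUweak} is centered, Gaussian and linear in $\phi$. Its two terms are independent, so Theorem \ref{T:cov} says precisely that
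\begin{equation}\label{e:key}
\E[\Y_s(\phi)\Y_t(\psi)]=\Cov\big(\phi(Z_s),\psi(Z_t)\big),\qquad\phi,\psi\in C(\bar D).
\end{equation}
This determines its distribution.

\textbf{(i) State space and continuity.} Put $\Y_t:=\sum_k\Y_t(\phi_k)\,\phi_k$. Summing \eqref{e:key} over the eigenfunctions and using Lemma \ref{L:osc}, we get
\begin{equation}\label{e:L2}
\E|\Y_t|^2_{-\alpha}\le\E|\xi^\infty_t|^2_{-\alpha}\le C,\qquad
\E|\Y_t-\Y_s|^2_{-\alpha}\le\E|\xi^\infty_t-\xi^\infty_s|^2_{-\alpha}\le C|t-s|^\theta
\end{equation}
for every $\theta\in(0,1]$ with $\theta<\alpha-d/2$. So $\Y$ takes values in $\H_{-\alpha}$ and has the stated H\"older continuous version. By independence, the bounds \eqref{e:L2} also hold for each of the two terms of \eqref{e:OU}.

For $f\in C(\bar D)$, \eqref{e:key} and Theorem \ref{T:cov} give $\E[\Y_t(f)^2]\le\int f^2u_t\,dm\le\|u_0\|\,|f|_0^2$. Consequently
\begin{equation}\label{e:expand}
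\Y_t(f)=\sum_k\<f,\phi_k\>\,\Y_t(\phi_k)\qquad\text{in mean square}.
\end{equation}
In particular, $\<\Y_t,f\>=\Y_t(f)$ almost surely for each $f\in\H_\alpha$.

\textbf{(ii) Markov property.} For $s\le t$, \eqref{e:OUweak} and the relation $Q_{r,s}Q_{s,t}=Q_{r,t}$ give
\[
\Y_t(\phi_k)=\Y_s(Q_{s,t}\phi_k)+W\big(\1_{(s,t]}\,Q_{\cdot,t}\phi_k\big),\qquad k\ge1 .
\]
By \eqref{e:expand}, the first terms on the right are almost surely measurable functions of $\Y_s$. The second terms are jointly independent of $\mathcal G_s$, and $\Y$ is adapted to $(\mathcal G_t)$ up to null sets. Hence the conditional law of $\Y_t$ given $\mathcal G_s$ depends only on $\Y_s$.
\end{proof}

\subsection{Convergence of $\Y^N$}\label{S:conv}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Fix $t_1,\dots,t_l\in[0,T]$ and $\psi_1,\dots,\psi_l\in\H_\alpha$. Put $\eta^N:=\sum_j\psi_j(Z^N_{t_j})$, so that $\sum_j\Y^N_{t_j}(\psi_j)=S_N(\eta^N)$. The variables $\eta^N$ are uniformly bounded, and Lemma \ref{L:coupling} gives
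\[
\|S_N(\eta^N)-S_N(\eta^\infty)\|_2\le\|\eta^N-\eta^\infty\|_2\longrightarrow0 .
\]
By the classical central limit theorem, $S_N(\eta^\infty)$ converges in law to a centered Gaussian variable with variance ${\rm Var}(\eta^\infty)$. By \eqref{e:key}, this is the law of $\sum_j\Y_{t_j}(\psi_j)$.

By Theorem \ref{T:tight}, the same convergence holds with $\widetilde\Y^N$ in place of $\Y^N$, and $\widetilde\Y^N$ is tight. The laws of these linear functionals determine a probability measure on $C([0,T],\H_{-\alpha})$. Thus $\widetilde\Y^N$ converges in distribution to $\Y$ in that space. The uniform distance between $\Y^N$ and $\widetilde\Y^N$ tends to zero in probability and dominates the Skorokhod distance. Therefore $\Y^N$ converges in distribution to $\Y$ in $D([0,T],\H_{-\alpha})$.
\end{proof}

\begin{remark}\label{R:sharp}
The range $\alpha>d/2$ cannot be enlarged; compare \cite[Remark 4.2]{CF15}. The heat kernel also satisfies $p(t,x,x)\ge ct^{-d/2}$ for $t\le1$ \cite{BH91,GSC11}. If $0<\alpha\le d/2$, the sum in \eqref{e:point} is then infinite for every $x$, and
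\[
\sum_k(1+\lambda_k)^{-\alpha}\,\E[\Y_0(\phi_k)^2]=\int|\ev_x|^2_{-\alpha}\,u_0(x)\,m(dx)-|u_0|^2_{-\alpha}=\infty .
\]
A Gaussian vector in a Hilbert space has a finite second moment. Hence $\Y_0$ cannot be realized in $\H_{-\alpha}$ for any $\alpha\le d/2$.
\end{remark}

\section{Appendix: the stochastic integral}

In \cite[Section 5.2]{CF15}, the integral in \eqref{e:OU} is taken in the sense of M\'etivier and Pellaumail \cite{MP80}. We check that it agrees with the last term of \eqref{e:OUweak}. Let $\alpha>d/2+1$. Their integral is the isometric extension of the elementary integral of simple operator valued processes. For a deterministic integrand $\Phi_s$ that is the transpose of $F_s$, the squared norm in this isometry is
\begin{equation}\label{e:MP}
\sum_k(1+\lambda_k)^{-\alpha}\int_0^t\D^{(q)}_s(F_s\phi_k,F_s\phi_k)\,ds .
\end{equation}
Suppose first that $F_s\phi_k=0$ for all large $k$, and that each remaining map $s\mapsto F_s\phi_k$ is a step function with values in the span of the eigenfunctions. Then $\Phi$ is simple with bounded values, and by definition the $k$-th coordinate of $\int_0^t\Phi_s\,dM_s$ is $W(\1_{[0,t]}F_\cdot\phi_k)$.

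For $F_s=Q_{s,t}$, the sum \eqref{e:MP} is finite by \eqref{e:L2}. We can approximate this integrand in the norm \eqref{e:MP} by integrands of the preceding kind. To do so, discard all large $k$, and approximate each remaining $Q_{\cdot,t}\phi_k$ by step functions in $L^2([0,t],\H_1)$, using Lemma \ref{L:pde} and \eqref{e:trace}. Hence $\U_{(t,\cdot)}$ is an admissible integrand, and the $k$-th coordinate of its integral is $W(\1_{[0,t]}Q_{\cdot,t}\phi_k)$, as required.

\end{document}
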